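\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\E{{\mathcal E}}
\def\G{{\mathcal G}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\f{\varphi}
\def\e{\varepsilon}

\title{The One-Particle Amplitudes\\ of Longo--Witten Unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Longo and Witten attached a boundary quantum field theory to each element of a unitary semigroup $\E(\A)$ of a conformal net $\A$. For the $U(1)$-current net they showed that the second quantization unitaries in $\E(\A)$ correspond to the symmetric inner functions. We drop the second quantization hypothesis and determine the compressions of all elements of $\E(\A)$ to the one-particle space. They are exactly the symmetric analytic functions $\f$ on the upper half-plane, bounded by $1$, such that $1-|\f|^2$ either vanishes on the real line or has a Poisson integrable logarithm. In the first case the unitary is the second quantization of $\f$. In the second case there is a continuum of unitaries with compression $\f$, and each of them produces arbitrarily many particles at almost every energy. We solve the same problem for any finite number of currents.
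\end{abstract}

\section{Introduction}

A boundary that conserves energy and respects causality restricts the way in which a quantum field is reflected. The elastic reflection amplitude has to be analytic, crossing symmetric and bounded by one. It is harder to say which functions with these properties belong to an actual theory.

In this paper we answer that question for free currents, in the operator algebraic framework of Longo and Witten \cite{LW}.

Let $\A$ be a local M\"obius covariant net on $\RR$, with translation group $T$ and vacuum $\Omega$. The semigroup $\E(\A)$ consists of the unitaries $V$ that fix $\Omega$, commute with $T$ and satisfy $V\A(0,\infty)V^*\subset\A(0,\infty)$. Each of them defines a local, time translation covariant net on the Minkowski half-plane,
\[
\A_V(I_-\times I_+)=\A(I_-)\vee V\A(I_+)V^* ,
\]
and $V$ plays the role of the reflection operator. Let $\A^{(0)}$ be the $U(1)$-current net. The main structural result of \cite{LW} (Theorems 2.3 and 3.6 there) says that a second quantization unitary lies in $\E(\A^{(0)})$ exactly when its one-particle part is $\f(P)$, where $P$ is the energy and $\f$ is a symmetric inner function on the upper half-plane.

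Bischoff \cite{Bi} extended such unitaries, for H\"older continuous $\f$, to lattice nets, and Tanimoto \cite{Ta} used them to build wedge-local theories. Bischoff and Tanimoto \cite{BT} then showed that $\E(\A^{(0)})$ is strictly larger. Through the boson--fermion correspondence they obtained a second family, again indexed by inner functions, whose members in general do not preserve the particle number. To our knowledge the possible one-particle parts of general elements of $\E(\A^{(0)})$ have not been determined.

The compression of any $V\in\E(\A^{(0)})$ to the one-particle space is a function $\f(P)$. We call $\f$ the \emph{amplitude} of $V$. We prove that the amplitudes are exactly the analytic functions on the upper half-plane with $|\f|\le1$ and $\f(-\bar z)=\overline{\f(z)}$ such that
\[
\text{either}\quad |\f(p)|=1\ \text{ a.e.}\qquad\text{or}\qquad
\int_\RR\frac{\log(1-|\f(p)|^2)}{1+p^2}\,dp>-\infty .
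\]
The first alternative gives the unitaries of \cite{LW} and no others. Every function of the second kind is attained, exactly and with no regularity assumption, by a continuum of unitaries. These produce arbitrarily many particles at almost every energy, a rigidity in the spirit of \AA ks' theorem \cite{Aks}. For $n$ currents the amplitudes are the $n\times n$ corners of symmetric inner operator functions (Theorem \ref{main}). So the necessary condition of \cite[Cor.~2.8]{LW} is also sufficient on the one-particle space. We shall see that it is sufficient on no larger subspace.

The main work is the existence proof. The linear problem of realizing a given function as a corner of an inner function is Darlington synthesis \cite{Ar,DH}, and we use its solution by Arov and Staffans \cite{AS}. It produces a unitary that leaks into infinitely many auxiliary currents, and these have to be eliminated. We return their excitations to the original currents through many weak couplings, active on disjoint sets of energies. Between two couplings the particles are split by an operation derived from the unitaries of \cite{BT}. Combining linear operations with a single nonlinear one is an idea familiar from quantum optics \cite{LB}. The procedure disturbs the amplitude so little that a linear correction restores it exactly, and a Baire category argument removes the remaining leak.

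The unitaries so obtained are not explicit, and we do not classify those with a given non-inner amplitude. The function theory we need is in Appendix \ref{app}.

\section{Amplitudes and particle production}

We realize the irreducible standard pair $(H,T)$ of \cite[Sect.~2]{LW} on $L^2(\RR_+,dp)$. The generator $P$ of $T$ is multiplication by $p$ and the modular conjugation is complex conjugation. For a separable real Hilbert space $\Lambda$, the space $H_\Lambda=H\otimes\Lambda$ is standard in $\K_\Lambda=L^2(\RR_+;\Lambda_\CC)$. Let $\H_\Lambda$ be the Bose Fock space over $\K_\Lambda$ and put $\Phi(h)=a(h)+a^*(h)$. Let $\M_\Lambda$ be the von Neumann algebra generated by the $e^{i\Phi(h)}$, $h\in H_\Lambda$. Its modular operator and modular conjugation $J$ are the second quantizations of those of $H_\Lambda$ \cite{EO}. We keep the letters $T$ and $P$ on Fock space and identify $\H_{\Lambda\oplus\Lambda'}$ with $\H_\Lambda\otimes\H_{\Lambda'}$.

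Let $\E(\Lambda)$ be the semigroup of unitaries $V$ on $\H_\Lambda$ that fix $\Omega$, commute with $T$ and satisfy $V\M_\Lambda V^*\subset\M_\Lambda$. Throughout,
\[
F=\RR^n,\qquad L=\ell^2_\RR .
\]
Thus $\E(F)$ is the semigroup of $n$ copies of $\A^{(0)}$. For $n=1$ it is also the semigroup of each derivative net $\A^{(k)}$ of \cite{LW}, since these nets have the same standard pair.

Statements about functions of $p$ are meant almost everywhere. A contraction between one-particle spaces that intertwines the translations is multiplication by a function $u(p)$, and $\Gamma(u)$ denotes its second quantization. The \emph{amplitude} of a contraction between Fock spaces that intertwines the translations is the function given by its compression to the one-particle spaces.

A \emph{Schur function} is an analytic, contraction valued function on the upper half-plane, identified with its boundary values. It is \emph{inner} if these are unitary, and \emph{symmetric} if $\f(-\bar z)=\overline{\f(z)}$ entrywise. By \cite[Thm.~2.6]{LW}, a unitary on $\K_\Lambda$ commutes with $T$ and maps $H_\Lambda$ into itself if and only if it is multiplication by a symmetric inner function $\Theta$. In that case $\Gamma(\Theta)\in\E(\Lambda)$. We call an $n\times n$ function \emph{admissible} if it is the compression to $F_\CC$ of a symmetric inner function acting on $(F\oplus L)_\CC$.

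\begin{lemma}[cf.\ {\cite[Cor.~2.8]{LW}}]\label{blocks}
The $k$-particle subspaces of $\H_\Lambda$ can be identified with spaces $\K_{\Lambda_k}$, with $\Lambda_1=\Lambda$, so that every $V\in\E(\Lambda)$ acts on $\Omega^\perp$ as a symmetric inner function on $(\bigoplus_k\Lambda_k)_\CC$.
\end{lemma}
\begin{proof}
$V$ maps the standard subspace $\overline{(\M_\Lambda)_{\rm sa}\Omega}$ into itself. The translations and the modular objects preserve the particle number. So this subspace splits into its $k$-particle parts, and for $k\ge1$ each part is a multiple of $(H,T)$. Now apply the theorem just quoted.
\end{proof}

Let $\f^{(k)}$ be the block of this inner function from $\Lambda_1$ to $\Lambda_k$. It describes the conversion of one particle into $k$ particles, and $\f^{(1)}$ is the amplitude.

\begin{proposition}\label{rigid}
Let $V\in\E(F)$ have amplitude $\f$. Suppose that, for each $p$ in a set of positive measure, only finitely many $\f^{(k)}(p)$ are non-zero. Then $\f$ is inner and $V=\Gamma(\f)$.
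\end{proposition}
\begin{proof}
There is a $d$ such that all $\f^{(k)}$ with $k>d$ vanish on a set of positive measure. Being bounded and analytic, they vanish identically.

Take $h\in H_F$ and a unit vector $h'$ in the symplectic complement $H_F'$. Then $X=V\Phi(h)V^*$ is affiliated with $\M_F$ and $Y=\Phi(h')$ with $\M_F'$. So $X$ and $Y$ have a joint distribution in the vacuum, and each of them is Gaussian. The Hermite polynomials satisfy ${\rm He}_k(Y)\Omega=\sqrt{k!}\,h'^{\otimes k}$, hence
\[
\mathbb E\big[X\,{\rm He}_k(Y)\big]=\sqrt{k!}\,\langle h'^{\otimes k},Vh\rangle .
\]
This vanishes for $k>d$, so $\mathbb E[X|Y]=f(Y)$ with $f$ a real polynomial. By Jensen's inequality $\mathbb E\,e^{sf(Y)}\le\mathbb E\,e^{sX}<\infty$ for all real $s$, which forces $\deg f\le1$. Thus $Vh\perp h'^{\otimes k}$ for all $k\ge2$. These vectors are total in the $k$-particle space, by polarization and the cyclicity of $H_F'$. Hence $Vh=\f h$, and $\f$ is inner.

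The self-adjoint operators $X$ and $\Phi(\f h)$ are affiliated with $\M_F$ and agree on $\Omega$. So they agree on the span of the vectors $e^{i\Phi(h')}\Omega$, $h'\in H_F'$. Let $\hat N$ be the number operator. Differentiating $e^{is\Phi(h')}\Omega$ at $s=0$ shows that the closure of this span in the graph norm of $\hat N^{1/2}$ contains every $h'^{\otimes k}$. The span is therefore a core for $\hat N^{1/2}$, hence for $\Phi(\f h)$, and so $X=\Phi(\f h)$. Then $Ve^{i\Phi(h)}\Omega=e^{i\Phi(\f h)}\Omega$ for all $h\in H_F$, that is, $V=\Gamma(\f)$.
\end{proof}

\begin{theorem}\label{main}
For an $n\times n$ matrix function $\f$ on $\RR_+$ the following are equivalent:
\begin{itemize}
\item[$(i)$] $\f$ is the amplitude of a unitary $V\in\E(F)$;
\item[$(ii)$] $\f$ is admissible;
\item[$(iii)$] $\f$ extends to a symmetric Schur function, and there are bounded analytic matrix functions $c,r$ on the upper half-plane such that
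\[
1-\f^*\f=c^*c,\qquad 1-\f\f^*=rr^*\qquad\text{on }\RR .
\]
\end{itemize}
Suppose these conditions hold. If $\f$ is inner, the only such $V$ is $\Gamma(\f)$. Otherwise there is a continuum of such $V$, and $\Gamma(\f)$ is a weak limit of them. For each of them and almost every $p$, infinitely many $\f^{(k)}(p)$ are non-zero.
\end{theorem}
\begin{proof}
Lemma \ref{blocks} gives $(i)\Rightarrow(ii)$, and $(ii)\Leftrightarrow(iii)$ is part of Lemma \ref{crit}. Uniqueness in the inner case and the last assertion follow from Proposition \ref{rigid}. The existence assertions for a non-inner admissible $\f$ are Theorem \ref{exist} below.
\end{proof}

\begin{corollary}\label{scalar}
The amplitudes of the elements of $\E(\A^{(0)})$ are the symmetric inner functions and the symmetric Schur functions with $\int\log(1-|\f(p)|^2)(1+p^2)^{-1}dp>-\infty$.
\end{corollary}
\begin{proof}
By Szeg\H o's theorem this is condition $(iii)$ for $n=1$.
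\end{proof}

The equivalence of $(i)$ and $(ii)$ does not extend to any subspace of $\Omega^\perp$ strictly containing $\K_F$. Indeed, the operator equal to $1$ on $\K_F$ and to $-1$ on its complement is a symmetric inner function. An element of $\E(F)$ with the same compression to the larger subspace would have amplitude $1$, and so would be the identity.

\section{Constructing unitaries with a given amplitude}

In this section $\f$ is admissible and not inner. The space $L$ labels auxiliary currents, and we call the members of an orthonormal basis \emph{lines}. Operators on $\H_L$ act on $\H_{F\oplus L}$ through the second tensor factor. In particular $T_L(a)=1\otimes T(a)$ delays the auxiliary currents. We put
\[
\iota:\H_F\to\H_{F\oplus L},\qquad \iota\xi=\xi\otimes\Omega .
\]

\subsection{Unitaries available up to a delay}

Let $\G(\Lambda)$ be the set of unitaries on $\H_\Lambda$ that are strong limits of operators $T(-a)V$ with $a\ge0$ and $V\in\E(\Lambda)$. It is a strongly closed subsemigroup of the unitary group, and its elements fix $\Omega$ and commute with $T$. Using $V\otimes T(a)$ we see that $\G(\Lambda)\otimes1\subset\G(\Lambda\oplus\Lambda')$.

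\begin{lemma}\label{linear}
$\Gamma(u)\in\G(\Lambda)$ for every measurable function $u$ from $\RR_+$ to the unitary group of $\Lambda_\CC$.
\end{lemma}
\begin{proof}
If $u$ multiplies one line by a phase function, use Lemma \ref{phase} and $V=\Gamma(\theta\oplus e^{iap}1)$. The claim is clear for a constant real orthogonal $u$. Every finite unitary matrix is a product $O_1DO_2$ with $O_1,O_2$ real orthogonal and $D$ diagonal. So the claim holds for constant unitaries acting on finitely many lines. Diagonalizing, we obtain it for functions equal to such a unitary on a measurable set and to $1$ elsewhere. Any $u$ is a pointwise strong limit of finite products of these, and the second quantizations then converge strongly.
\end{proof}

We need one nonlinear operation, which splits a particle in two. Let $e_1,e_2,e_3$ be the lines of $\RR^3$, and let $|A|$ denote the Lebesgue measure of a set $A$.

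\begin{lemma}\label{split}
Let $A,B\subset(0,\infty)$ be bounded and measurable and let $X\subset(0,\infty)$ be compact. Suppose that $|A\cap(E-B)|>0$ for all $E\in X$. Then there is a unitary $U$ with $U,U^{-1}\in\G(\RR^3)$ such that:
\begin{itemize}
\item $U$ fixes the one-particle vectors of the line $e_3$;
\item $U$ maps each one-particle vector of $e_1$ with energy in $X$ to a two-particle vector, with one particle in $e_2$ of energy in $A$ and one in $e_3$ of energy in $B$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mathfrak g$ be the set of self-adjoint operators $Q$ that commute with $T$, are bounded on each spectral subspace $\{P\le E\}$, and satisfy $e^{isQ}\in\G(\RR^3)$ for all real $s$. By the Lie product formula on these subspaces, $\mathfrak g$ is a real vector space. It is closed under limits that are bounded and strong on each of them. By Lemma \ref{linear} it is invariant under conjugation with every unitary $\Gamma(u)$.

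The Fock space of one current is the charge zero subspace of a complex Fermi field. For a phase function $w$ on $\RR$, let $V_w$ be the restriction to this subspace of the Fermi second quantization of $w(k)\oplus\overline{w(-k)}$. Here the two summands act on particles and antiparticles of energy $k>0$. Then $V_w=T(a)$ for $w=e^{iak}$. By \cite[Thm.~4.3]{BT}, $V_\theta\in\E(\A^{(0)})$ for every inner function $\theta$, symmetric or not. Lemma \ref{phase} now gives $V_w\in\G(\RR)$ for every $w$. For $w=e^{isk^2}$ we have $V_w=e^{isQ_0}$, where $Q_0=\sum k_i^2-\sum k_j'^2$ in terms of the particle and antiparticle energies. Clearly $|Q_0|\le P^2$.

We compute one matrix element of $Q_0$, for smooth $f,g,h$ compactly supported in $(0,\infty)$. As the current is the Fermi charge density, $a^*(h)\Omega$ is the particle--antiparticle vector $h(k+k')/\sqrt{k+k'}$, up to a phase convention that plays no role. The operator $a(f)$ sends a particle--antiparticle vector $\chi$ to a multiple of $\Omega$ plus
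\[
\int\overline{f(p)}\,p^{-1/2}\big(\chi(k+p,k')-\chi(k,k'+p)\big)\,dp .
\]
For $\chi=Q_0a^*(h)\Omega=(k-k')\sqrt{k+k'}\,h(k+k')$ this gives
\[
\langle a^*(f)a^*(g)\Omega,\,Q_0a^*(h)\Omega\rangle
=2\iint\sqrt{pq(p+q)}\;\overline{f(p)g(q)}\,h(p+q)\,dp\,dq .
\]

Let $Q_1\in\mathfrak g$ be the copy of $Q_0$ acting on the current $(e_1+e_2+e_3)/\sqrt3$. Let $N_j$ count the particles in $e_j$, and let $\H_{ijk}$ be the joint eigenspaces of $N_1,N_2,N_3$. The block of $Q_1$ from $\H_{100}$ to $\H_{011}$ is a non-zero multiple of
\begin{equation}\label{kernel}
h\longmapsto\sqrt{pq(p+q)}\,h(p+q).
\end{equation}
Average $\pm\Gamma(u)Q_1\Gamma(u)^*$ over the constant matrices $u={\rm diag}(\pm\zeta\zeta',\zeta,\zeta')$ with $|\zeta|=|\zeta'|=1$, the two signs being equal. The result $Q_2\in\mathfrak g$ has the same block. It commutes with $N_1+N_2$ and $N_1+N_3$ and anticommutes with $(-1)^{N_1}$. So it vanishes on $\H_{001}$, and it is off-diagonal on the invariant subspace $\H_{100}\oplus\H_{011}$.

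Given real functions $w_j$ with $|w_j|\le1$, average the conjugates of $Q_2$ by the eight unitaries $\Gamma({\rm diag}(u_1,u_2,u_3))$ with $u_j=w_j\pm i(1-w_j^2)^{1/2}$. This keeps the properties just listed and multiplies \eqref{kernel} by $w_1(p+q)w_2(p)w_3(q)$. The function
\[
\rho(E)=\Big(\int_{A\cap(E-B)}p(E-p)E\,dp\Big)^{1/2}
\]
is continuous and strictly positive on $X$. Take $w_2=1_A$, $w_3=1_B$, and $w_1$ a small multiple of $1_X/\rho$. After rescaling we obtain $Q\in\mathfrak g$ whose block $v$ from $\H_{100}$ to $\H_{011}$ is a partial isometry, with initial space $L^2(X)$ and range in $L^2(A\times B)$. Then $U=e^{i\pi Q/2}$ fixes $\H_{001}$ and equals $iv$ on $L^2(X)$.
\end{proof}

\subsection{Emptying the auxiliary currents}

We first work with idealized couplings between $F$ and $L$, which need not be causal. Single out $N+3$ \emph{working lines} $e_1,e_2,e_3,f_1,\dots,f_N$ of $L$, and let $L_0$ be their orthogonal complement. Let $A\subset\RR_+$ and $0<\eta<1$. An \emph{$(A,\eta)$-coupler} is an operator $\Gamma(u)$, where $u$ is a measurable unitary function on $(F\oplus L)_\CC$ such that
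\begin{itemize}
\item $u(p)$ fixes all working lines other than $e_2$;
\item for $p\notin A$, $u(p)$ fixes $e_2$ and leaves $F_\CC$ invariant;
\item for $p\in A$, $u(p)e_2-\sqrt{1-\eta}\,e_2\in F_\CC$.
\end{itemize}

\begin{lemma}\label{ideal}
Let $0<E_0<E_1$ and $\e,\delta>0$, and let $\mu$ be a strictly positive measurable function on $\RR_+$. There are disjoint sets $A_1,\dots,A_K$ of total measure less than $\delta$, numbers $\eta_k\in(0,1)$ with $\eta_k\le\mu$ on $A_k$, and $U_1,\dots,U_K\in\G(L)$ with the following property.

Let $\Psi$ be a vector of norm at most $1$ in which each line $f_i$ contains at most one particle, of energy in $[E_0,E_1]$, the rest of $L$ is empty, and $F$ contains no particle with energy in $\bigcup A_k$. Then, for all $(A_k,\eta_k)$-couplers $Y_k$ and all real $a_k$, the vector
\[
Y_KT_L(a_K)U_K\cdots Y_1T_L(a_1)U_1\Psi
\]
has distance at most $\e$ from $\iota\H_F$.
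\end{lemma}
\begin{proof}
\emph{The sets.} Put $b=E_0/4$. Choose $\eta_0\in(0,1)$ such that $\{p\in(b,2b):\mu(p)\ge\eta_0\}$ has positive measure, and an integer $m$ with $N(1-\eta_0)^{m/2}<\e/2$. In this set choose compact sets $B_1,\dots,B_{Nm}$ of positive measure, with total measure less than $\delta/2$ and $\max B_{j+1}<\min B_j$. Put
\[
X_j=[E_0,E_1]\cup B_1\cup\dots\cup B_{j-1},\qquad I=(0,b)\cup(2b,E_1).
\]
Then $E-B_j\subset I$ for $E\in X_j$. Choose $\eta\in(0,1)$ such that $\Sigma=\{p\in I:\mu(p)\ge\eta\}$ satisfies $|I\setminus\Sigma|<\frac12\min_j|B_j|$. Thus $|\Sigma\cap(E-B_j)|\ge|B_j|/2$ for $E\in X_j$. Choose an integer $l$ with $Nm(1-\eta)^{l/2}<\e/2$.

Take disjoint intervals $I_{ji}\subset[0,1)$, for $j\le Nm$ and $i\le l$, of a common length $\gamma>0$ with $Nml\gamma E_1<\delta/2$. Put
\[
A_{ji}=\{p\in\Sigma:\ Mp\bmod 1\in I_{ji}\}.
\]
As $M\to\infty$, $1_{A_{ji}}$ tends to $\gamma1_\Sigma$ weakly in $L^2$. The convergence is uniform against the norm compact family $\{1_{E-B_j}:E\in X_j\}$. So for large $M$ the sets $A_{ji}$ have total measure less than $\delta/2$, and $|A_{ji}\cap(E-B_j)|>0$ for all $E\in X_j$. Let $U_{ji}$ be the unitary that Lemma \ref{split} gives for $A_{ji},B_j,X_j$. The pairs $(A_k,\eta_k)$ will be the $(A_{ji},\eta)$ and the $(B_j,\eta_0)$.

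\emph{The operations.} We describe a succession of couplers and elements of $\G(L)$ in which each set is used once. At every stage $L_0$ is empty and $F$ has no particle with energy in a set not yet used. On such vectors the next coupler, of type $(A_k,\eta_k)$, acts as follows. If $e_2$ is empty, it acts by an isometry on the factor $\H_F$ that does not change the energies of the particles. If $e_2$ contains exactly one particle, of energy in $A_k$, the result has two terms. The first is $\sqrt{1-\eta_k}$ times the image under the same isometry. In the second that particle has moved to $F$.

Let $[0]$ be the subspace where $e_1,e_2,e_3$ are empty. Let $[i,X]$ be the subspace where these lines contain exactly one particle, which lies in $e_i$ and has energy in $X$. The delays $T_L(a)$ commute with $\G(L)$ and preserve all these conditions, so they do not affect the argument.

Round $j$ starts from a vector in $[0]\oplus[1,X_j]$ of norm at most $1$. For $i=1,\dots,l$ apply $U_{ji}$, then the $(A_{ji},\eta)$-coupler, then $U_{ji}^{-1}$. Each such triple preserves $[0]$ and $[3,B_j]$. It maps a vector of $[1,X_j]$ into $[1,X_j]\oplus[3,B_j]$, and the first component has $\sqrt{1-\eta}$ times the original norm. After $l$ triples we discard the component in $[1,X_j]$, of norm at most $(1-\eta)^{l/2}$, and are left in $[0]\oplus[3,B_j]$. To finish the round, exchange $e_2$ and $e_3$, apply the $(B_j,\eta_0)$-coupler, and exchange $e_1$ and $e_2$. We arrive in $[0]\oplus[1,B_j]$, from which round $j+1$ can start. Over the round, the norm of the component orthogonal to $[0]$ has been multiplied by at most $\sqrt{1-\eta_0}$.

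Now exchange $f_1$ with $e_1$, perform rounds $1,\dots,m$, and discard the component orthogonal to $[0]$. Its norm is at most $(1-\eta_0)^{m/2}$. Do the same with $f_2$ and the next $m$ rounds, and so on. At the end all of $L$ is empty, and the norms of the discarded vectors add up to less than $\e$. Multiplying adjacent elements of $\G(L)$ gives the $U_k$. The element that follows the last coupler can be omitted, since it does not change the distance from $\iota\H_F$.
\end{proof}

We now make these operations causal. From here on we use the notation of Appendix \ref{app}. A \emph{weight} is an even function with values in $(0,1]$ and Poisson integrable logarithm. For weights $\tau,\sigma\le1/4$, the symmetric Schur functions $x_\tau,y_\sigma$ have bounded analytic inverses and satisfy
\[
x_\tau x_\tau^*=1-\tau(1-\f\f^*),\qquad y_\sigma^*y_\sigma=1-\sigma(1-\f^*\f).
\]
For a contraction valued $\psi$ we put $S_\psi=\ker(1-\psi^*\psi)$, $S'_\psi=\ker(1-\psi\psi^*)$ and $g_\psi=1-\|\psi|_{S_\psi^\perp}\|$. Finally $S_\tau=x_\tau^{-1}S'_\f$.

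\begin{proposition}\label{transfer}
Let $\tau\le1/4$ and $\beta$ be weights and let $\e>0$. Let $\Psi\in\H_{F\oplus L}$ have bounded energy and norm at most $1$, and let $\mathcal U$ be a weakly open set of operators containing $\Gamma(x_\tau)\iota^*$. There are a weight $\tau'\le\tau$ and $Z\in\E(F\oplus L)$ such that, with $t=x_{\tau'}^{-1}x_\tau$:
\begin{itemize}
\item[$(a)$] $\|\iota^*Z\Psi\|\ge\|\Psi\|-\e$;
\item[$(b)$] $\Gamma(x_{\tau'})\iota^*Z\in\mathcal U$;
\item[$(c)$] for every contraction $R:\H_F\to\H_{F\oplus L}$ intertwining the translations, the amplitudes of $\iota^*ZR$ and $\Gamma(t)\iota^*R$ differ at $p$ by at most $\beta(p)$ in norm;
\item[$(d)$] $Z\iota h=\iota th$ for all $h\in\K_F$ with $h(p)\in S_\tau(p)$.
\end{itemize}
\end{proposition}
\begin{proof}
We prove $(a)$ with $6\e$ in place of $\e$. Let $E_1$ bound the energy of $\Psi$, and put $\lambda=\min(\tau/4,\beta^2/9)\le1/16$.

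\emph{Preparing the vector.} Up to an error $\e$ in norm, $\Psi$ has at most $\nu$ particles, all with energy in some interval $[E_0,E_1]$ with $E_0>0$, and occupies only $d$ lines of $L$. Let $O$ be an orthogonal map of $L$ that sends these lines to the normalized sums of $d$ disjoint groups of $M$ lines. Call the $N=dM$ new lines $f_1,\dots,f_N$. After applying $\Gamma(O)$, the probability that two particles share one of these lines is at most $\nu^2/M$. Take $M>\nu^2/\e^2$ and discard that component.

For the remaining vector, the expected number of particles with energy in a set is a finite absolutely continuous measure of the set. Choose $\delta$ so that it is below $\e^2$ on sets of measure less than $\delta$. Apply Lemma \ref{ideal} with $\mu=g_\f\lambda$. Then $\Gamma(O)\Psi$ is within $3\e$ of a vector to which that lemma applies.

\emph{The couplings.} Choose $\kappa>0$ with $K\kappa\le1$ and $K\kappa E_1\le\e$. Define weights
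\[
\lambda_k(p)=\begin{cases}\lambda(p)&\text{if }|p|\in A_k,\\ \kappa^2\min(1,p^2)\,\lambda(p)&\text{otherwise.}\end{cases}
\]
As the $A_k$ are disjoint, $\sum\lambda_k\le2\lambda\le\tau/2$. So $\tau_k=\tau-\lambda_1-\dots-\lambda_k$ is a weight. Put $\tau_0=\tau$, $\tau'=\tau_K$ and $t_k=x_{\tau_k}^{-1}x_{\tau_{k-1}}$, so that $t=t_K\cdots t_1$. By Lemma \ref{outer}, $t_k$ is the corner of a symmetric inner function $\Theta_k$ on $(F\oplus L_0)_\CC$. We extend $\Theta_k$ by the identity on the working lines. Let $r_k$ be its block from $L$ to $F$, and put $\ell_k=\|r_k\|^2=\|1-t_kt_k^*\|$. The same lemma gives $g_\f\lambda_k\le\ell_k\le\frac43\lambda_k$. Hence, for $p>0$,
\begin{equation}\label{ell}
\ell_k\ge\eta_k\ \text{ on }A_k,\qquad 2\sqrt{\ell_k(p)}\le\kappa p\ \text{ off }A_k,\qquad \sum_k\sqrt{\ell_k}\le3\sqrt\lambda\le\beta .
\end{equation}

We compare $\Gamma(\Theta_k)$ with a coupler $Y_k=\Gamma(\hat\Theta_k)$. Let $p\in A_k$. Since $r_ke_2=0$ and $\ell_k\ge\eta_k$, there is a unit vector $w(p)\in(L_0\oplus\RR e_2)_\CC$ with $\|r_kw\|^2=\eta_k$. Choose unitaries $u_k(p),u_k'(p)$ of this space such that $u_ke_2=w$ and $u_k'$ maps the $L$-component of $\Theta_kw$ to $\sqrt{1-\eta_k}\,e_2$. These choices can be made measurably. Put $\hat\Theta_k=u'_k\Theta_ku_k$.

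For $p\notin A_k$ put $u_k=u_k'=1$. Both off-diagonal blocks of $\Theta_k(p)$ with respect to $F\oplus L$ have norm $\sqrt{\ell_k}<1$. So its block diagonal part is invertible. Let $\hat\Theta_k(p)$ be the unitary polar factor of that part. It is within $2\sqrt{\ell_k}$ of $\Theta_k(p)$.

Then $Y_k$ is an $(A_k,\eta_k)$-coupler, and $\|\hat\Theta_k-u_k'\Theta_ku_k\|\le\kappa p$ for all $p$. Changing one tensor factor at a time, we see that $Y_k-\Gamma(u_k'\Theta_ku_k)$ has norm at most $\kappa E_1$ on $\{P\le E_1\}$. Make these $K$ replacements in Lemma \ref{ideal}, and put $\tilde U_k=\Gamma(u_k)U_k\Gamma(u'_{k-1})$ with $u_0'=O$. By Lemma \ref{linear}, $\tilde U_k\in\G(L)$. The last factor $\Gamma(u_K')$ does not change the distance from $\iota\H_F$. So the vectors
\[
\Psi_0=\Psi,\qquad\Psi_k=\Gamma(\Theta_k)T_L(a_k)\tilde U_k\Psi_{k-1}
\]
satisfy ${\rm dist}(\Psi_K,\iota\H_F)\le5\e$, whatever the delays $a_k$ are.

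\emph{The delays.} Starting from $Z_0=1$, we choose $a_k$ and $Z_k\in\E(F\oplus L)$ recursively so that
\[
\|Z_k\Psi-\Psi_k\|\le k\e/K,\qquad\Gamma(x_{\tau_k})\iota^*Z_k\in\mathcal U .
\]
At step $k$ the vector $\Psi_{k-1}$ is already fixed. Choose $U'=T_L(-b)V$, with $b\ge0$ and $V\in\E(L)$, such that $\|(U'-\tilde U_k)\Psi_{k-1}\|\le\e/K$. For $a_k\ge b$ the operator $V_k=T_L(a_k)U'$ lies in $\E(L)$, and
\[
Z_k=\Gamma(\Theta_k)V_kZ_{k-1}
\]
satisfies the first condition. As $a_k\to\infty$, $V_k$ tends weakly to $\iota\iota^*$, because $P$ has absolutely continuous spectrum on $\Omega^\perp$. So $\Gamma(x_{\tau_k})\iota^*Z_k$ tends weakly to
\[
\Gamma(x_{\tau_k})\Gamma(t_k)\iota^*Z_{k-1}=\Gamma(x_{\tau_{k-1}})\iota^*Z_{k-1}\in\mathcal U ,
\]
and the second condition holds for large $a_k$. With $Z=Z_K$ we have $(a)$ and $(b)$.

For $(c)$, note that $\iota^*V_k=\iota^*$. So the amplitudes $\alpha_k$ of $\iota^*Z_kR$ satisfy $\alpha_k=t_k\alpha_{k-1}+r_kb_k$. Here $b_k$ is the compression of $V_kZ_{k-1}R$ from $\K_F$ to $\K_L$, and $\|b_k(p)\|\le1$. Hence $\|\alpha_K-t\alpha_0\|\le\sum\sqrt{\ell_k}\le\beta$ by \eqref{ell}.

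For $(d)$, note that $V_k\iota=\iota$ and that $t_k$ maps $S_{\tau_{k-1}}$ isometrically onto $S_{\tau_k}$. The unitary $\Theta_k$ therefore agrees with $t_k$ on $S_{\tau_{k-1}}$.
\end{proof}

\subsection{Restoring the amplitude}

Let $\C$ be the class of contractions $\Gamma(j_2)^*W\Gamma(j_1)$, where $W\in\E(\Lambda)$ for some $\Lambda$ and $j_1,j_2$ are isometries of real Hilbert spaces into $\Lambda$. It is closed under tensor products. It is also closed under composition, as one sees by letting the two unitaries act on separate auxiliary currents. It contains $\Gamma(\psi)$ for every admissible $\psi$.

Enlarging $\Lambda$ and composing $W$ with orthogonal maps, we can write each element of $\C$ acting on $\H_F$ as $\iota^*W\iota$ with $W\in\E(F\oplus L)$. Its amplitude is a symmetric Schur function by Lemma \ref{blocks}.

Let $\C_\f$ be the set of operators on $\H_F$ that have amplitude $\f$ and are of the form
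\begin{equation}\label{form}
C=\Gamma(x_\tau)\,C_1\,\Gamma(y_\sigma),\qquad C_1\in\C,\quad\tau,\sigma\le1/4\text{ weights}.
\end{equation}
By Lemma \ref{outer} we have $\C_\f\subset\C$ and $\Gamma(\f)\in\C_\f$. The outer factors in \eqref{form} are a reserve of losses, part of which can be spent on the couplings of Proposition \ref{transfer}.

\begin{proposition}\label{dense}
Let $\xi\in\H_F$ be a unit vector of bounded energy and let $\e>0$. The operators $C'\in\C_\f$ with $\|C'\xi\|\ge1-4\e$ are weakly dense in $\C_\f$.
\end{proposition}
\begin{proof}
Let $C$ be as in \eqref{form}, and let $\Xi$ be a finite set of unit vectors containing $\xi$. Since $\e$ may be decreased, it suffices to find $C'$ as stated whose matrix elements between vectors of $\Xi$ are within $2\e$ of those of $C$.

Let $E_1$ bound the energy of $\xi$. By Lemma \ref{outer} $(a)$ and its transposed version, we may multiply $\tau$ and $\sigma$ by a small multiple of $\min(1,|p|)$ and absorb the remaining factors in $C_1$. So assume $\tau(p),\sigma(p)\le\e|p|/E_1$. Since $\prod(1-\tau(p_i))\ge1-\sum\tau(p_i)$, we get
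\begin{equation}\label{loss}
\|\Gamma(x_{\tau'})\zeta\|\ge(1-\e)\|\zeta\|,\qquad\|\Gamma(y_\sigma)\zeta\|\ge(1-\e)\|\zeta\|
\end{equation}
for all weights $\tau'\le\tau$ and all $\zeta$ of energy at most $E_1$.

Write $C_1=\iota^*R$, where $R=W\iota$ and $W\in\E(F\oplus L)$. The amplitude of $C_1$ is $\f_1=x_\tau^{-1}\f y_\sigma^{-1}$. By Lemma \ref{outer} $(b)$ it is admissible, with $S'_{\f_1}=S_\tau$.

We place a linear device in parallel with $R$. For $0<s<1$ define $v_s:F\to F\oplus F$ by $v_sf=\sqrt{1-s}\,f\oplus\sqrt s\,f$. For admissible $\psi$ put
\[
R_\psi=\Gamma(v_s^*\oplus1_L)\,\big(R\otimes\Gamma(\psi)\big)\,\Gamma(v_s):\ \H_F\to\H_{F\oplus L}.
\]
This operator belongs to $\C$. Evaluating it on one-particle vectors, we find that $\iota^*R_{\f_1}$ has amplitude $\f_1$ and that
\begin{equation}\label{affine}
R_\psi h=R_{\f_1}h+s\,\iota(\psi-\f_1)h,\qquad h\in\K_F .
\end{equation}
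As $s\to0$ we have $\Gamma(v_s)\zeta\to\zeta\otimes\Omega$, and $\Gamma(v_s^*\oplus1_L)$ converges strongly. Since $\Gamma(\psi)\Omega=\Omega$, it follows that $R_\psi\zeta\to R\zeta$ uniformly in $\psi$. Fix $s$ such that
\begin{equation}\label{close}
\|(R_\psi-R)\Gamma(y_\sigma)\zeta\|\le\e\qquad\text{for all $\zeta\in\Xi$ and all admissible $\psi$.}
\end{equation}

Apply Proposition \ref{transfer} with $\beta=s\,g_{\f_1}/4$ and $\Psi=R\Gamma(y_\sigma)\xi$. For $\mathcal U$ take the set of operators $B$ such that the matrix elements of $BR\Gamma(y_\sigma)-C$ between vectors of $\Xi$ have modulus less than $\e$. We obtain $\tau'$, $t$ and $Z$.

Let $\omega$ and $\alpha$ be the amplitudes of $\iota^*Z\iota$ and $\iota^*ZR_{\f_1}$. They are symmetric Schur functions, and by $(c)$
\[
\|\omega-t\|\le\beta,\qquad\|\alpha-t\f_1\|\le\beta .
\]
The function $t^{-1}=x_\tau^{-1}x_{\tau'}$ is analytic with norm at most $2/\sqrt3$, and $\beta\le1/4$. By the Neumann series $\omega$ has an analytic inverse of norm at most $2$. Define the symmetric bounded analytic function
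\[
\psi=\f_1+s^{-1}\omega^{-1}(t\f_1-\alpha).
\]
Then $\|\psi-\f_1\|\le g_{\f_1}/2$.

We claim that $\psi$ is admissible. Recall that a contraction which is isometric on a subspace maps its orthogonal complement into the orthogonal complement of its image. Let $h\in\K_F$ take values in $S_{\f_1}$. The component $\iota\f_1h$ of $R_{\f_1}h$ already has norm $\|h\|$, so $R_{\f_1}h=\iota\f_1h$. By $(d)$, the contractions $\alpha$ and $t\f_1$ therefore agree on $S_{\f_1}$ and map it isometrically onto $tS_\tau$. So $t\f_1-\alpha$ vanishes on $S_{\f_1}$ and has range in $(tS_\tau)^\perp$. Again by $(d)$, $\omega$ maps $S_\tau$ isometrically onto $tS_\tau$. Being an invertible matrix, it maps $S_\tau^\perp$ onto $(tS_\tau)^\perp$.

It follows that $\psi$ agrees with $\f_1$ on $S_{\f_1}$, and maps $S_{\f_1}^\perp$ into $S_\tau^\perp$ with norm at most $1-g_{\f_1}/2$. Thus $\psi$ is a Schur function with $S_\psi=S_{\f_1}$, $S'_\psi=S'_{\f_1}$ and $g_\psi\ge g_{\f_1}/2$. Lemma \ref{crit} proves the claim.

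By \eqref{affine}, the operator $\iota^*ZR_\psi\in\C$ has amplitude $\alpha+s\omega(\psi-\f_1)=t\f_1$. Hence
\[
C'=\Gamma(x_{\tau'})\,\iota^*ZR_\psi\,\Gamma(y_\sigma)
\]
has amplitude $x_\tau\f_1y_\sigma=\f$ and lies in $\C_\f$. Its matrix elements between vectors of $\Xi$ are within $2\e$ of those of $C$, by $(b)$ and \eqref{close}. Finally \eqref{loss}, $(a)$ and \eqref{close} give $\|\iota^*ZR_\psi\Gamma(y_\sigma)\xi\|\ge1-3\e$. This vector has energy at most $E_1$, so a second use of \eqref{loss} gives $\|C'\xi\|\ge1-4\e$.
\end{proof}

\subsection{The resulting models}

\begin{theorem}\label{exist}
Let $\f$ be admissible and not inner, and let $\mathcal X$ be the weak closure of $\C_\f$. The unitaries in $\mathcal X$ form a dense $G_\delta$ subset with the cardinality of the continuum. Each of them belongs to $\E(F)$ and has amplitude $\f$.
\end{theorem}
\begin{proof}
The space $\mathcal X$ is compact and metrizable. Its elements are contractions that fix $\Omega$, commute with $T$ and have amplitude $\f$. Let $\xi$ run through a countable dense set of unit vectors of bounded energy. The sets $\{C\in\mathcal X:\|C\xi\|>1-1/j\}$ are open, and they are dense by Proposition \ref{dense}. By Baire's theorem the isometries form a dense $G_\delta$ in $\mathcal X$.

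If $W\in\E(\Lambda)$, then $W^*\M_\Lambda'W\subset\M_\Lambda'$, and so $JW^*J\in\E(\Lambda)$. The map $C\mapsto JC^*J$ therefore preserves $\C$. It reverses products, transposes amplitudes and sends $\Gamma(u)$ to $\Gamma(u^T)$. So it is a weak homeomorphism that carries $\C_\f$ onto $\C_{\f^T}$. Applying the first paragraph to $\f^T$, we see that the coisometries also form a dense $G_\delta$ in $\mathcal X$. Hence so do the unitaries.

No element of $\C_\f$ is unitary, because $\Gamma(y_\sigma)$ is not isometric. Thus $\mathcal X$ has two disjoint dense subsets and no isolated point. A dense $G_\delta$ in such a space has the cardinality of the continuum.

Let $V\in\mathcal X$ be unitary. It is the weak limit of operators $\iota^*W_j\iota$ with $W_j\in\E(F\oplus L)$. Since $V^*$ is isometric, $W_j^*\iota\zeta\to\iota V^*\zeta$ in norm for every $\zeta$. For $m\in\M_F$ it follows that
\[
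\iota^*W_j(m\otimes1)W_j^*\iota\longrightarrow VmV^*
\]
weakly. The left hand side lies in $\iota^*(\M_F\otimes\M_L)\iota=\M_F$. Hence $V\in\E(F)$.
\end{proof}

As $\Gamma(\f)\in\mathcal X$, this completes the proof of Theorem \ref{main}.

\begin{corollary}
Let $\f$ be a scalar symmetric Schur function such that $\log(1-|\f|^2)$ is Poisson integrable. There is a continuum of distinct local, time translation covariant nets $\A^{(0)}_V$ on the half-plane for which $V$ has amplitude $\f$. All of them are locally isomorphic to the net with $V=1$.
\end{corollary}
\begin{proof}
Apply \cite[Props.~3.3 and 3.5]{LW} to the unitaries of Theorem \ref{exist}. By \cite[Cor.~3.4]{LW} the net determines $V$ up to an internal symmetry. An internal symmetry commutes with the M\"obius group, so it acts on the current by a sign and equals $\Gamma(\pm1)$.
\end{proof}

\noindent{\bf Example.} Every constant in $(-1,1)$ is an amplitude. In particular some boundary never reflects a single particle as a single particle. More generally, a measurable $\rho:\RR_+\to[0,1]$ is the elastic reflection probability $|\f|^2$ of some $V\in\E(\A^{(0)})$ if and only if each of $\rho$ and $1-\rho$ either vanishes or has a Poisson integrable logarithm. For sufficiency take $\f=0$ or the symmetric outer function with modulus $\sqrt\rho$. On the other hand, the symmetric outer function with $1-|\f(p)|^2=e^{-1-|p|}$ is analytic, crossing symmetric and bounded by one, but it is not an amplitude.

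\appendix
\section{Corners of inner functions}\label{app}

We refer to \cite{RR} for Hardy space theory. A \emph{weight} is an even measurable function $w:\RR\to(0,1]$ with $\int\log w(p)\,(1+p^2)^{-1}dp>-\infty$. Products and minima of weights are weights, and so is $\min(1,|p|)$. We use two published theorems, transported from the disk to the half-plane.

\medskip\noindent
\emph{Wiener--Masani} \cite{WM}. A bounded positive matrix function $M$ on $\RR$ with Poisson integrable $\log\det M$ equals $b^*b$ for a bounded analytic outer function $b$. This function is unique up to a constant unitary left factor. If $M$ is bounded below, then $b^{-1}$ is bounded and analytic.

\medskip\noindent
\emph{Arov--Staffans} \cite{AS}. Let $\f$ be a Schur function. Suppose there are Schur functions $c,r$ with $1-\f^*\f=c^*c$ and $1-\f\f^*=rr^*$ on $\RR$. Then $\f$ is a block of a Schur function between separable Hilbert spaces whose boundary values are unitary.

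\medskip
A family of subspaces $S(p)\subset\CC^n$ is \emph{analytic} if it is spanned by the boundary values of finitely many bounded analytic vector functions. It is \emph{co-analytic} if its complex conjugate is analytic. For an $n\times n$ Schur function put
\[
S_\f=\ker(1-\f^*\f),\qquad S'_\f=\ker(1-\f\f^*)=\f S_\f,\qquad g_\f=1-\|\f|_{S_\f^\perp}\| .
\]
Then $S_{\f^T}=\overline{S'_\f}$ and $g_{\f^T}=g_\f$. The least non-zero eigenvalue of $1-\f^*\f$, if there is one, lies between $g_\f$ and $2g_\f$.

\begin{lemma}\label{crit}
For a symmetric $n\times n$ Schur function $\f$ the following are equivalent:
\begin{itemize}
\item[$(i)$] $\f$ is admissible;
\item[$(ii)$] $S_\f$ is analytic, $S'_\f$ is co-analytic and $g_\f$ is a weight;
\item[$(iii)$] $1-\f^*\f=c^*c$ and $1-\f\f^*=rr^*$ with bounded analytic matrix functions $c,r$.
\end{itemize}
In this case $S_\f$ has constant dimension.
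\end{lemma}
\begin{proof}
Let $\mathbf N$ be the field of quotients of bounded analytic functions. Its non-zero elements are non-zero almost everywhere, and the logarithms of their moduli are Poisson integrable. So a matrix of rank $d$ over $\mathbf N$ has rank $d$ almost everywhere, and its pointwise kernel is analytic.

$(i)\Rightarrow(ii)$: Let $c$ be the block from $F$ to $L$ of the inner function. Then $c^*c=1-\f^*\f$, so $S_\f=\ker c$ is analytic, of constant dimension $n-d$. If $d=0$, then $g_\f=1$. Otherwise let $\Delta$ be a non-zero $d\times d$ minor of $c$. As $\|c\|\le1$, the least non-zero singular value of $c$ is at least $|\Delta|$. Hence $g_\f\ge|\Delta|^2/2$, and $g_\f$ is a weight. The same argument for $\f^T$ shows that $S'_\f$ is co-analytic.

$(ii)\Rightarrow(iii)$: We may assume that $\f$ is not inner. Linear algebra over $\mathbf N$ gives a $d\times n$ Schur function $c_0$ of rank $d$ with kernel $S_\f$. Let $\Delta$ be the outer part of a non-zero $d\times d$ minor of $c_0$. Then $1-\f^*\f=c_0^*Mc_0$ for a $d\times d$ function $M$ with $g_\f\le M\le|\Delta|^{-2}$. By the Wiener--Masani theorem $|\Delta|^2M=b^*b$. The function $c=\Delta^{-1}bc_0$ satisfies $c^*c=1-\f^*\f$. It is in the Smirnov class and bounded on $\RR$, hence bounded. We obtain $r$ in the same way from $\f^T$.

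$(iii)\Rightarrow(i)$: By the Arov--Staffans theorem $\f$ is a corner of an inner function $\Theta$. After adding an identity summand, $\Theta$ acts on $(F\oplus L)_\CC$. Put $\check\Theta(z)=\overline{\Theta(-\bar z)}$, $\Theta_1=(\Theta+\check\Theta)/2$ and $\Theta_2=(\Theta-\check\Theta)/2i$. The function
\[
\begin{pmatrix}\Theta_1&-\Theta_2\\ \Theta_2&\Theta_1\end{pmatrix}
\]
is symmetric and has corner $\f$. It is inner because a constant unitary conjugates it to $\Theta\oplus\check\Theta$.
\end{proof}

Now let $\f$ be admissible and not inner, so that $D=1-\f\f^*$ is non-zero almost everywhere. Let $\tau,\sigma\le1/4$ be weights. The Wiener--Masani theorem gives unique Schur functions $x_\tau,y_\sigma$ with bounded analytic inverses such that
\[
x_\tau x_\tau^*=1-\tau D,\qquad y_\sigma^*y_\sigma=1-\sigma(1-\f^*\f),\qquad x_\tau(i)>0,\quad y_\sigma(i)>0 .
\]
By uniqueness they are symmetric, and the corresponding functions for $\f^T$ are $y_\tau^T$ and $x_\sigma^T$. Their inverses have norm at most $2/\sqrt3$. We also put $x_0=1$. On $S'_\f=\ker D$ we have $x_\tau^{-1}=x_\tau^*$. Therefore
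\[
S_\tau=x_\tau^{-1}\f S_\f=x_\tau^*S'_\f
\]
is both analytic and co-analytic.

\begin{lemma}\label{outer}
Let $\tau,\sigma\le1/4$ be weights.
\begin{itemize}
\item[$(a)$] Let $\tau'$ be zero or a weight, and suppose that $\tau-\tau'$ is a weight. Then $t=x_{\tau'}^{-1}x_\tau$ is admissible, maps $S_\tau$ isometrically onto $S_{\tau'}$, and satisfies
\[
(\tau-\tau')\,g_\f\le\|1-tt^*\|\le\tfrac43(\tau-\tau').
\]
\item[$(b)$] $\f_1=x_\tau^{-1}\f y_\sigma^{-1}$ is admissible and $S'_{\f_1}=S_\tau$.
\end{itemize}
\end{lemma}
\begin{proof}
On $\RR$ write $x_\tau=(1-\tau D)^{1/2}u_\tau$ with $u_\tau$ unitary, and similarly for $y_\sigma$.

$(a)$: We have
\[
1-tt^*=(\tau-\tau')\,u_{\tau'}^*D(1-\tau'D)^{-1}u_{\tau'} .
\]
The kernel of this matrix is $S_{\tau'}$, and its non-zero eigenvalues lie between $(\tau-\tau')g_\f$ and $\frac43(\tau-\tau')$. So $t$ is a Schur function with $S'_t=S_{\tau'}$, $S_t=t^{-1}S_{\tau'}=S_\tau$ and $g_t\ge(\tau-\tau')g_\f/2$. Apply Lemma \ref{crit}.

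$(b)$: A singular value $s$ of $\f$ gives the singular value
\[
s_1=s\,\big(1-\tau(1-s^2)\big)^{-1/2}\big(1-\sigma(1-s^2)\big)^{-1/2}
\]
of $\f_1$. Here $s_1=1$ if $s=1$. In general $\tau(1-s^2)$ and $\sigma(1-s^2)$ are at most $(1-s)/2$, so $s_1\le2s/(1+s)$ and $1-s_1\ge(1-s)/2$. Thus $\f_1$ is a Schur function with $g_{\f_1}\ge g_\f/2$, $S_{\f_1}=y_\sigma S_\f$ and $S'_{\f_1}=S_\tau$. Apply Lemma \ref{crit} again.
\end{proof}

The last lemma is an elementary relative of the Douglas--Rudin theorem \cite{DR} on quotients of inner functions.

\begin{lemma}\label{phase}
Every measurable phase function on $\RR$ is an almost everywhere limit of functions $e^{-iap}\theta(p)$ with $a\ge0$ and $\theta$ inner. For a phase function on $\RR_+$, the $\theta$ can be taken symmetric.
\end{lemma}
\begin{proof}
Let $w(z)=\sum c_je^{ia_jz}$ be a finite sum with $0\le a_j\le a$. For an integer $m>\sum|c_j|$, the function $q=1+w/m$ has a bounded analytic inverse. Hence $\theta_m(p)=\big(e^{iap}\,\overline{q(p)}/q(p)\big)^m$ is inner, and it is symmetric if the $c_j$ are real. As $m\to\infty$, $e^{-imap}\theta_m$ tends uniformly to $e^{-2i\,{\rm Im}\,w}$. Now ${\rm Im}\,w$ can be any real trigonometric polynomial, and any odd one if the $c_j$ are real. These are dense, for local convergence in measure, in the real measurable functions on $\RR$ and on $\RR_+$ respectively. Pass to a subsequence.
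\end{proof}

\end{document}
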